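\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\pcr}{pcr}
\DeclareMathOperator{\ocr}{ocr}
\DeclareMathOperator{\iocr}{iocr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{On the Pach--Spencer--T\'oth bound for odd crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent odd crossing number of a graph is the least number of pairs of non-adjacent edges that cross an odd number of times in a drawing. Chen and Ma proved the conjecture of Pach, Spencer and T\'oth on the crossing number of graphs whose subgraphs are all sparse. We prove that the same optimal bound holds for the independent odd crossing number. The bisection inequality behind the earlier proofs fails in this setting: we construct $8$-regular expanders on $n$ vertices with odd crossing number $O(n^2/\log n)$. In particular, the ratio of the crossing number to the odd crossing number is unbounded. We also show that if sparsity is assumed at one scale only, as in a recent theorem of Suk and Zhou, then exactly one logarithmic factor is lost.
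\end{abstract}

\section{Introduction}
Let $G$ be a simple graph, with $n(G)$ vertices and $e(G)$ edges. In a {\it drawing} of $G$, the vertices are distinct points of the plane and the edges are arcs joining them, which we take to be polygonal and in general position. Two edges are {\it independent} if they have no common end, and they form an {\it odd pair} if they cross an odd number of times. Minimizing over all drawings the number of crossings, of crossing pairs, of odd pairs, and of independent odd pairs defines, respectively, the {\it crossing number}, the {\it pair crossing number}, the {\it odd crossing number} and the {\it independent odd crossing number}. They satisfy
$$\Cr(G)\ge \pcr(G)\ge \ocr(G)\ge \iocr(G).$$

A lower bound on $\iocr$ thus applies to all four parameters (see \cite{Sch} for a survey). The Hanani--Tutte theorem \cite{Tu} says that a graph with $\iocr(G)=0$ is planar. Consequently, a graph with $n$ vertices and $e$ edges has
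\begin{equation}\label{HT}
\iocr(G)\ge e-3n.
\end{equation}
It follows that the crossing lemma \cite{ACNS,L}, which gives $\Cr(G)=\Omega(e^3/n^2)$ for $e\ge 4n$, also holds for $\iocr$. Its refinements have been harder to transfer; see Alm\'asi and T\'oth \cite{AT} for the constant factor, and Schaefer and \v{S}tefankovi\v{c} \cite{SS} for complete graphs.

Pach, Spencer and T\'oth \cite{PST} studied graphs $G$ such that, for some $A,\alpha>0$,
\begin{equation}\label{sparse}
e(H)\le A\cdot n(H)^{1+\alpha}\quad\mbox{for every subgraph $H$ of $G$.}
\end{equation}
They obtained $\Cr(G)=\Omega(e^{2+1/\alpha}/n^{1+1/\alpha})$ for $e\ge Cn\log^2 n$, and conjectured that $e\ge Cn$ is enough. Chen and Ma \cite{CM} proved the conjecture. Suk and Zhou \cite{SZ} then weakened the hypothesis, also allowing multiple edges. They showed that if $2\le k\le n$ and
\begin{equation}\label{onescale}
e(H)\le \frac{2e}{3n}\, n(H)\quad\mbox{for every subgraph $H$ of $G$ with $n(H)\le k$,}
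\end{equation}
then $\Cr(G)\ge (ck-1)e^2/n$ for an absolute constant $c>0$.

Our main result strengthens the theorem of Chen and Ma by replacing the largest of the four crossing numbers with the smallest.

\begin{theorem}\label{main}
For every $\alpha>0$ there is a constant $c_\alpha>0$ with the following property. If a graph $G$ with $n$ vertices and $e\ge 4n$ edges satisfies \eqref{sparse}, then
$$\iocr(G)\ge c_\alpha A^{-1/\alpha}\,\frac{e^{2+1/\alpha}}{n^{1+1/\alpha}}.$$
\end{theorem}

For $\alpha\le 1$ the order of magnitude is best possible, since it is so for $\Cr$ \cite{PST}. Forbidding an even cycle gives the following special case.

\begin{corollary}\label{C2k}
For every integer $k\ge2$ there is $c>0$ such that every graph $G$ with $n$ vertices, $e\ge 4n$ edges and no cycle of length $2k$ has $\iocr(G)\ge c\,e^{2+k}/n^{1+k}$.
\end{corollary}

The proofs in \cite{PST,CM,SZ} all rest on planar separators. The first two use the {\it bisection width} $b(G)$, the least number of edges between the parts of a vertex bipartition with both parts of size at least $n/3$. Pach, Shahrokhi and Szegedy \cite{PSS} and S\'ykora and Vrt'o \cite{SV} showed that a graph with degrees $d_1,\dots,d_n$ has
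\begin{equation}\label{bis}
b(G)^2=O\Big(\Cr(G)+\sum_{i=1}^n d_i^2\Big).
\end{equation}
Sol\'e Pi \cite{SP} proved \eqref{bis} with $\pcr$ in place of $\Cr$. For $\ocr$, Pach and T\'oth \cite{PT05}, following Kolman and Matou\v{s}ek \cite{KM}, proved it with an extra factor $\log^2 n$ on the right. We show that a factor $\log n$ is necessary.

\begin{theorem}\label{example}
For infinitely many $n$ there is an $8$-regular graph $G$ on $n$ vertices with
$$b(G)\ge \frac{n}{675}\qquad\mbox{and}\qquad \ocr(G)\le \frac{90\,n^2}{\log_2 n}.$$
By \eqref{bis}, these graphs satisfy $\Cr(G)/\ocr(G)=\Omega(\log n)$.
\end{theorem}

Pach and T\'oth \cite{PT00} proved that $\Cr(G)\le 2\ocr(G)^2$. To our knowledge, the two parameters had been separated only by constant factors \cite{PSSt,To}.

The same construction shows that the theorem of Suk and Zhou is false for odd crossings. We determine the bound that takes its place.

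\begin{theorem}\label{scale}
There is an absolute constant $c>0$ such that every graph $G$ with $n$ vertices and $e\ge 100n$ edges that satisfies \eqref{onescale} for some $k\ge 2$ has
$$\iocr(G)\ge c\,\frac{k}{\log k}\cdot\frac{e^2}{n}.$$
For infinitely many $k$ this is attained up to an absolute constant factor, even with $\ocr$ in place of $\iocr$.
\end{theorem}

Lastly, the dual theorem of \cite{CM}, which bounds the number of edges in terms of crossing numbers, extends as follows.

\begin{corollary}\label{dual}
Let $N,\alpha>0$. If every subgraph $H$ of $G$ with at least $N$ edges has $\iocr(H)<c_\alpha e(H)^2$, then $e(G)\le \max\{4,N\}\cdot n(G)^{1+\alpha}$.
\end{corollary}

To prove Theorem \ref{main}, we pass to an expanding subgraph and use the drawing to define a distance between its vertices. If there are few odd pairs, then adjacent vertices are close on average, while two random vertices must be far apart. Joining two vertices by a path, in the spirit of \cite{KM}, loses the length of the path; this gives Theorem \ref{scale}. To avoid the loss, we join them by two random trees with the same leaves, which is possible under \eqref{sparse}, and correct the errors at each level of the trees.

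Section \ref{sec:bis} contains the proof of Theorem \ref{example}. Section \ref{sec:walk} develops the argument just described. In Section \ref{sec:main} we prove Theorems \ref{main} and \ref{scale} and the two corollaries.

\section{Odd crossing number and bisection width}\label{sec:bis}

If $f$ is an edge or a walk with ends $x,x'$ and $g$ is an $\F$-valued function on the vertices, we write $g(\partial f)=g(x)+g(x')$. For functions of two variables this notation applies to each variable separately. A function on edges of the form $f\mapsto g(\partial f)$ is a {\it coboundary}. Given a linear order of the vertices, let $s(u,x)\in\F$ be $1$ if $u<x$ and $0$ otherwise. For independent edges $f,h$, we have $s(\partial f,\partial h)=1$ exactly when their ends alternate in the order.

The following description of crossing parities goes back to van Kampen and Tutte (see \cite{Tu}).

\begin{lemma}\label{parity}
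For every drawing of $G$ there are a linear order of $V(G)$ and a function $a:V(G)\times E(G)\to\F$ such that the number of crossings of any two independent edges $f,h$ has parity
\begin{equation}\label{par}
s(\partial f,\partial h)+a(\partial f,h)+a(\partial h,f).
\end{equation}
Conversely, for every order and every function $a$ there is a drawing with these parities.
\end{lemma}

\begin{proof}
Rotate the drawing generically and order the vertices from left to right. Join each vertex $u$ by a vertical segment to a horizontal line above the drawing. Let $a(u,h)$ be the parity of the number of times $h$ crosses this segment. Complete each edge to a closed curve, using the segments at its ends and a semicircle above the line. The closed curves of $f$ and $h$ cross an even number of times, and their semicircles cross exactly when the ends alternate. This gives \eqref{par}.

For the converse, place the vertices on a circle in the given order and draw the edges straight. Whenever $a(u,h)=1$ and $u$ is not an end of $h$, pull a thin finger of $h$ over $u$. This changes the parity between $h$ and each edge at $u$, and no other parity.
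\end{proof}

Two edges of a drawing, possibly equal, {\it conflict} if they share a vertex or form an odd pair. Two walks conflict if an edge of one conflicts with an edge of the other. For a walk $W$, let $a(u,W)$ be the sum of $a(u,h)$ over its edges, with multiplicity. Summing \eqref{par} over pairs of edges, we see that walks $W,W'$ that do not conflict satisfy
\begin{equation}\label{walks}
s(\partial W,\partial W')+a(\partial W,W')+a(\partial W',W)=0.
\end{equation}

For $0<\gamma\le1$, we say that a reversible Markov chain has {\it gap} $\gamma$ if its second largest eigenvalue is at most $1-\gamma$. If $xx'$ is one step of the stationary chain, then every real function $g$ satisfies
\begin{equation}\label{poincare}
\EE\,(g(x)-g(x'))^2\ge 2\gamma\Var g.
\end{equation}
A graph has gap $\gamma$ if its simple random walk does.

Our example is an abelian lift of an expander. The analysis of such lifts through characters is standard (see \cite{ACKM}), and the construction was suggested by the quotients of the cube in \cite{KN}. We choose the lift so that it cancels the crossings of the base graph.

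\begin{proof}[Proof of Theorem \ref{example}]
Let $G_0=(V_0,E_0)$ be an $8$-regular graph on $\ell$ vertices with gap $1/4$. Ramanujan graphs \cite{Mo} provide one for infinitely many $\ell$. Order $V_0$ arbitrarily.

We first find a nonsingular symmetric $E_0\times E_0$ matrix $M$ over $\F$, with zero diagonal, such that $M(f,h)=s(\partial f,\partial h)$ for independent $f,h$. An Euler tour splits the $4\ell$ edges into $2\ell$ pairs of adjacent edges. Assign a separate indeterminate to each of these pairs, and $0$ to all other adjacent pairs. The Pfaffian of $M$ is multilinear, and the product of all the indeterminates has coefficient $1$. Hence the Pfaffian is nonzero at some point of $\F^{2\ell}$, as required.

Now $M$ is a nondegenerate alternating form on $\F^{E_0}$. The coordinates in a symplectic basis give maps $\phi,\psi:E_0\to\F^{2\ell}$ with
\begin{equation}\label{sympl}
M(f,h)=\phi(f)\cdot\psi(h)+\phi(h)\cdot\psi(f).
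\end{equation}
Choose the basis uniformly at random. The symplectic group is transitive on nonzero linear functionals, so for each nonzero $z\in\F^{2\ell}$ the function $z\cdot\phi$ is uniform among the $2^{4\ell}-1$ nonzero functions on $E_0$. The number of functions that differ from some coboundary on at most a $1/30$ fraction of $E_0$ is at most
$$2^\ell\sum_{i\le 4\ell/30}\binom{4\ell}{i}\le 2^{1.9\ell}.$$
By a union bound, we can fix the basis so that no $z\cdot \phi$ with $z\neq 0$ is such a function.

Let $G$ have vertex set $V_0\times\F^{2\ell}$, with $(u,x)$ adjacent to $(v,x+\phi(uv))$ for every $uv\in E_0$. It is $8$-regular and has $n=\ell4^\ell$ vertices.

We claim that $G$ has gap $1/1200$. It has a basis of eigenfunctions of the form $g(u)(-1)^{z\cdot x}$, and those with $z=0$ give the spectrum of $G_0$. Consider one with $z\ne0$, eigenvalue $1-\eta$, and $\EE g^2=1$. Put $\chi=(-1)^{z\cdot\phi}$. For a random oriented edge $uv$ of $G_0$,
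\begin{equation}\label{signed}
\EE\,\big(g(u)-\chi(uv)g(v)\big)^2=2\eta .
\end{equation}
Applying \eqref{poincare} to $|g|$ gives $\Var|g|\le4\eta$. Hence $\EE(|g|-1)^2=2-2\EE|g|\le 2\Var|g|\le 8\eta$, and $\PP(|g(u)|<1/2)\le32\eta$. Set $\sgn 0=1$. By \eqref{signed}, the probability that $|g(u)|\ge1/2$ and $\chi(uv)\ne\sgn g(u)\sgn g(v)$ is at most $8\eta$. So $z\cdot\phi$ differs from a coboundary on at most a $40\eta$ fraction of $E_0$, and $\eta\ge1/1200$. This proves the claim. Applying \eqref{poincare} to indicator functions now gives $b(G)\ge \frac{8}{1200}\cdot\frac{2n}{9}=\frac{n}{675}$.

Order $V(G)$ compatibly with the first coordinate. Write $\bar h$ for the edge of $G_0$ under an edge $h$ of $G$, and put $a((u,x),h)=x\cdot\psi(\bar h)$. Then $a(\partial f,h)=\phi(\bar f)\cdot\psi(\bar h)$. By \eqref{sympl}, the expression \eqref{par} vanishes whenever $\bar f$ and $\bar h$ are independent. In the drawing given by Lemma \ref{parity}, each edge therefore conflicts with at most $15\cdot4^\ell=15n/\ell$ edges. Thus $\ocr(G)\le30n^2/\ell$, and $\log_2 n\le3\ell$ finishes the proof.
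\end{proof}

\section{Odd crossing number and random walks}\label{sec:walk}

In this section $Q$ is a reversible Markov chain on a finite set $V$, with a positive stationary distribution $\pi$. Norms and means of functions on $V$ are taken with respect to $\pi$. Let $E$ be the set of unordered pairs $xx'$ with $Q(x,x')>0$, loops included. Let $\nu$ be the distribution on $E$ of one stationary step.

We call $Q$ {\it $\eps$-planar} if there are a linear order of $V$ and a function $a:V\times E\to\F$ such that, for $f,h$ drawn independently from $\nu$, with probability at least $1-\eps$ the pairs $f,h$ are disjoint and \eqref{par} vanishes. Fix such an order and function. Let $D(f)$ be the set of $h\in E$ for which \eqref{par} is nonzero. Then $\EE\,\nu(D(f))\le\eps$, and
\begin{equation}\label{step}
a(u,\cdot)+a(u',\cdot)\ \mbox{ is a coboundary on }E\setminus D(uu')\quad\mbox{for every }uu'\in E.
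\end{equation}
Indeed, for $f=uu'$ it agrees there with the coboundary of $x\mapsto s(\partial f,x)+a(x,f)$.

Using the distance to the coboundaries, as in the theory of coboundary expansion \cite{Gr}, define a pseudometric on $V$ by
$$\Delta(u,v)=\min_{g:V\to\F}\nu\{h: a(u,h)+a(v,h)\ne g(\partial h)\}.$$
Let $\bar\Delta$ be its mean under $\pi\times\pi$. By \eqref{step}, its mean over one stationary step is at most $\eps$.

\begin{lemma}\label{far}
If $Q$ is $\eps$-planar and has gap $\gamma$, then $\eps+\bar\Delta\ge\gamma^2/12$. Moreover, $\eps\ge c\gamma^3/\log(2|V|/\gamma)$ for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Choose $v$ with $\EE_u\Delta(u,v)\le\bar\Delta$. There is a function $g:V\times V\to\F$ such that $a(u,h)=a(v,h)+g(u,\partial h)$ outside a set of $(\pi\times\nu)$-measure at most $\bar\Delta$. Put
$$t(u,x)=s(u,x)+g(u,x)+g(x,u).$$
For $f,h$ drawn independently from $\nu$, the value $t(\partial f,\partial h)$ equals \eqref{par} with probability at least $1-4\bar\Delta$. So it is nonzero with probability at most $\eps+4\bar\Delta$.

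Draw $u_1,\dots,u_4$ independently from $\pi$, and write
$$t_{ij,kl}=t(u_i,u_k)+t(u_i,u_l)+t(u_j,u_k)+t(u_j,u_l).$$
Apply \eqref{poincare} to the $\{0,1\}$-valued functions $x\mapsto t(\partial f,x)$, and then to the functions $u\mapsto t(u,u_3)+t(u,u_4)$. This gives $\gamma^2\,\PP(t_{12,34}=1)\le\eps+4\bar\Delta$.

On the other hand, $t(u,x)+t(x,u)=1$ for $u\neq x$. Hence $t_{12,34}+t_{13,24}+t_{14,23}=1$ whenever the four points are distinct. Since $f$ and $h$ meet with probability at most $\eps$, we have $\PP(u_1=u_2)\le\eps$. Thus $\PP(t_{12,34}=1)\ge(1-6\eps)/3$. It follows that $\gamma^2/3\le3\eps+4\bar\Delta$, which proves the first assertion.

Next, run the stationary chain $(I+Q)/2$ for $T$ steps. The mean distance $\Delta$ between its two ends is at most $T\eps$. Its nontrivial eigenvalues $\mu_i$ lie in $[0,1-\gamma/2]$. The total variation distance between the law of the two ends and $\pi\times\pi$ is at most $(\sum_i\mu_i^{2T})^{1/2}\le|V|^{1/2}(1-\gamma/2)^T$. This is at most $\gamma^2/24$ for some $T=O(\gamma^{-1}\log(2|V|/\gamma))$. Then $\bar\Delta\le T\eps+\gamma^2/24$, and so $(T+1)\eps\ge\gamma^2/24$.
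\end{proof}

The next lemma removes the logarithm for hypercontractive chains. It is the main step towards Theorem \ref{main}. Step 1 of its proof is a standard argument on broadcasting in trees (see \cite{EKPS}), using the link between hypercontractivity and entropy found by Ahlswede and G\'acs \cite{AG}. The recursion in Steps 2 and 3 is modelled on von Neumann's error correction by repeated voting \cite{vN}.

\begin{lemma}\label{key}
There are absolute constants $\lambda,\eps_0>0$ such that the following holds. If $Q$ is $\eps$-planar and
\begin{equation}\label{hyp}
\|Qg-\EE g\|_{16}\le\lambda\|g\|_2\quad\mbox{for all }g:V\to\mathbb R,
\end{equation}
then $\eps\ge\eps_0$.
\end{lemma}

\begin{proof}
We take $\lambda\le 2^{-8}$ sufficiently small and assume $\eps\le1$. All implied constants below are absolute and do not depend on $\lambda$. By \eqref{hyp}, the chain has gap $1/2$, and
\begin{equation}\label{L2}
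\|Qg\|_2^2\le(\EE g)^2+\lambda^2\,\EE g^2.
\end{equation}
By Lemma \ref{far}, it is enough to prove that $\bar\Delta=O(\eps)$.

Consider the complete rooted tree of height $k$ in which every internal node has seven children. Give each node $\tau$ a random label $u_\tau\in V$. The root label has law $\pi$, and the children of $\tau$ receive independent labels with law $Q(u_\tau,\cdot)$. Let $(u^*_\tau)$ be a second labelling, sampled independently from the conditional law given the leaf labels. The two labellings have the same law and agree on the leaves.

\medskip\noindent{\bf Step 1: the two root labels are asymptotically independent.}
Let $g\ge0$ satisfy $\EE g^2=1$, and put $\mu=\EE g\le 1$. Applying \eqref{hyp} to $g-\mu$, we can write $Qg=\mu+w$ with $\EE w=0$ and $\|w\|_{16}\le\lambda\sqrt{1-\mu^2}$. The binomial theorem gives
\begin{equation}\label{contr}
\EE(Qg)^{16}\le\mu^{16}+2^{16}\lambda^2(1-\mu^2)\le1.
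\end{equation}
For a probability density $p$ with respect to $\pi$, let $\Ent p=\EE\,p\log p$. Recall the Gibbs inequality $\EE\,pw\le\Ent p+\log\EE \exp(w)$, valid for every real function $w$. Suppose that $p>0$ and take $w=8Q\log(Qp)$. Reversibility gives $\EE\,pw=8\Ent(Qp)$. Jensen's inequality gives $\exp(w)\le(Q\sqrt{Qp})^{16}$, so $\EE \exp(w)\le1$ by \eqref{contr}. Therefore $\Ent(Qp)\le\frac18\Ent p$, and by continuity this holds for all densities.

Let $I_k$ be the mutual information between the root label and the leaf labels in the tree of height $k$. In the tree of height $k+1$, condition on the leaf labels below one child of the root. If the label of this child has conditional density $p$, then the root label has conditional density $Qp$. So these leaves carry information at most $I_k/8$ about the root label. The seven groups of leaves are independent given the root label, and hence $I_{k+1}\le\frac78I_k$. The mutual information of the two root labels is at most $I_k$. Their joint law thus tends to $\pi\times\pi$ as $k\to\infty$.

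\medskip\noindent{\bf Step 2: a subgraph on which the two labellings agree.}
For $F\subseteq E$ let $Q(x,F)=\sum_{x':\,xx'\in F}Q(x,x')$. For $R\subseteq V$ let
$$\mathcal N(R)=\{x\in V:Q(x,R)>1/40\}.$$
Using the first labelling, we define sets $F_\tau\subseteq E$ and $X_\tau,Z_\tau,R_\tau\subseteq V$ from the leaves upwards. At a leaf they are empty. At an internal node $\tau$, with $\sigma$ ranging over its children, put
\begin{align*}
F_\tau&=\bigcup_\sigma D(u_\tau u_\sigma)\ \cup\ \{h: h\in F_\sigma\mbox{ for at least two }\sigma\},\\
X_\tau&=\{x:Q(x,F_\tau)>1/40\},\\
Z_\tau&=\{x:x\in R_\sigma\mbox{ for at least two }\sigma\}.
\end{align*}
Let $R_\tau$ be the limit of the increasing sequence $R^0=\emptyset$, $R^{i+1}=X_\tau\cup Z_\tau\cup\mathcal N(R^i)$. Thus
\begin{equation}\label{fixed}
R_\tau=X_\tau\cup Z_\tau\cup\mathcal N(R_\tau).
\end{equation}
Obtain $\Gamma_\tau$ from the graph $(V,E)$ by deleting the edges in $F_\tau$ and the vertices in $R_\tau$. Define $\Gamma^*_\tau$ in the same way from the second labelling.

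Every vertex $x$ of $\Gamma_\tau$ has $Q(x,E(\Gamma_\tau))\ge19/20$. If a nonempty set $S$ has $Q(x,S)\ge\theta$ for all $x\in S$, then $\theta\pi(S)\le\langle1_S,Q1_S\rangle\le\pi(S)^2+\lambda\pi(S)$, so $\pi(S)\ge\theta-\lambda$. This has two consequences for the graphs $\Gamma_\tau$ and $\Gamma_\tau^*$.
\begin{itemize}
\item[(a)] Any at most sixteen of them that are nonempty have a common vertex, since each misses a vertex set of measure at most $1/20+\lambda<1/16$.
\item[(b)] The intersection of any six of them is connected or empty, since each of its components has measure at least $7/10-\lambda>1/2$.
\end{itemize}

We claim that for every node $\tau$,
\begin{equation}\label{agree}
\phi_\tau:=a(u_\tau,\cdot)+a(u^*_\tau,\cdot)\ \mbox{ is a coboundary on }\Gamma_\tau\cap\Gamma^*_\tau.
\end{equation}
At a leaf, $\phi_\tau=0$. Let $\tau$ be internal, and suppose that \eqref{agree} holds for each child $\sigma$. Put $\Lambda_\sigma=\Gamma_\tau\cap\Gamma^*_\tau\cap\Gamma_\sigma\cap\Gamma^*_\sigma$. This graph has no edge in $D(u_\tau u_\sigma)\cup D(u^*_\tau u^*_\sigma)$. By \eqref{step} and induction, there is $g_\sigma:V(\Lambda_\sigma)\to\F$ with $\phi_\tau(h)=g_\sigma(\partial h)$ for all edges $h$ of $\Lambda_\sigma$.

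By (a), the nonempty graphs $\Lambda_\sigma$ have a common vertex. After adding constants, we may assume that all the $g_\sigma$ vanish there. By (b), $g_\sigma$ and $g_{\sigma'}$ then agree on all vertices of $\Lambda_\sigma\cap\Lambda_{\sigma'}$. So $\phi_\tau$ is a coboundary on $\bigcup_\sigma\Lambda_\sigma$.

Finally, let $h=xx'$ be an edge of $\Gamma_\tau\cap\Gamma^*_\tau$. Each of the conditions $h\in F_\sigma$, $x\in R_\sigma$ and $x'\in R_\sigma$ holds for at most one child. The same is true in the second labelling. At most six children are excluded in this way, so $h$ lies in some $\Lambda_\sigma$. This proves \eqref{agree}.

\medskip\noindent{\bf Step 3: the deleted sets stay small.}
We use the following fact four times. Let $B\ge1$, $B\lambda^2\le1/4$ and $\beta\ge0$. For numbers $z_j\in[0,1]$ with $z_0=0$,
\begin{equation}\label{rec}
\mbox{if }z_{j+1}\le\beta+B(z_j^2+\lambda^2z_j)\mbox{ for all }j<k,\mbox{ then }z_k\le8B\beta.
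\end{equation}
This is trivial if $8B\beta\ge1$. Otherwise, induction gives $z_j\le2\beta$ for all $j\le k$.

Let $\sigma,\sigma'$ be distinct children of a node. Let $Y_\sigma,Y_{\sigma'}$ be the values of one real function on the labelled subtrees rooted at them. These values are independent given the label of the parent. Applying \eqref{L2} to $u\mapsto\EE[Y_\sigma\mid u_\sigma=u]$, we get
\begin{equation}\label{two}
\EE\,Y_\sigma Y_{\sigma'}\le(\EE Y_\sigma)^2+\lambda^2\,\EE Y_\sigma^2.
\end{equation}

Fix $h\in E$, and let $p_j=\PP(h\in F_\tau)$ for a node $\tau$ of height $j$. There are $21$ pairs of children, so \eqref{two} gives
$$p_{j+1}\le7\,\nu\{f:h\in D(f)\}+21(p_j^2+\lambda^2p_j).$$
Apply \eqref{rec} and average over $h$. At every height we obtain
\begin{equation}\label{Fsmall}
\EE\,\nu(F_\tau)=O(\eps),\qquad \EE\,\pi(X_\tau)\le40\,\EE\,\nu(F_\tau)=O(\eps).
\end{equation}

We turn to the vertices. By Markov's inequality and \eqref{L2},
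\begin{equation}\label{N}
\pi(\mathcal N(R))\le1600\big(\pi(R)^2+\lambda^2\pi(R)\big).
\end{equation}
Applying \eqref{rec} to the numbers $\pi(R^i)$ shows that, for every labelling,
\begin{equation}\label{closure}
\pi(R_\tau)=O\big(\pi(X_\tau)+\pi(Z_\tau)\big).
\end{equation}
For a node $\tau$ of height $j$, define
$$r_j(x)=\PP(x\in R_\tau),\qquad \beta_j(x)=\PP\big(x\in X_\tau\cup\mathcal N(R_\tau)\big),$$
$$\rho_j=\EE\,\pi(R_\tau),\qquad y_j=\EE\big[\pi(R_\tau)^2\big].$$

The sequence $\beta_j(x)$ is nondecreasing in $j$. Indeed, deleting the leaves of a labelled tree of height $j+1$ gives a labelled tree of height $j$. All the rules in Step 2 are monotone, so the sets computed in the smaller tree are contained in those computed in the larger one. Hence \eqref{fixed} and \eqref{two} give, for all $j<k$,
$$r_{j+1}(x)\le\beta_k(x)+21\big(r_j(x)^2+\lambda^2r_j(x)\big).$$
By \eqref{rec}, $r_k(x)\le168\beta_k(x)$. Averaging over $x$ and using \eqref{Fsmall} and \eqref{N}, we find $\rho_k=O(\eps+y_k+\lambda^2\rho_k)$. Since $\lambda$ is small,
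\begin{equation}\label{first}
\rho_k=O(\eps+y_k)\quad\mbox{for every }k.
\end{equation}

Now let $\tau$ have height $k+1$. The set $Z_\tau$ is the union of the $21$ sets $R_\sigma\cap R_{\sigma'}$, and $\pi(R_\sigma\cap R_{\sigma'})^2\le\pi(R_\sigma)\pi(R_{\sigma'})$. Square \eqref{closure}, and apply \eqref{Fsmall} and \eqref{two} with $Y_\sigma=\pi(R_\sigma)$. Together with \eqref{first}, this yields
$$y_{k+1}=O(\eps+\rho_k^2+\lambda^2y_k)=O(\eps+y_k^2+\lambda^2y_k).$$
For small enough $\lambda$, \eqref{rec} gives $y_k=O(\eps)$. Thus $\rho_k=O(\eps)$ for all $k$.

\medskip
To finish, let $\tau$ be the root. The edges missing from $\Gamma_\tau$ have measure at most $\nu(F_\tau)+2\pi(R_\tau)$, which has mean $O(\eps)$. The same holds for $\Gamma^*_\tau$. By \eqref{agree}, $\EE\,\Delta(u_\tau,u^*_\tau)=O(\eps)$ uniformly in $k$. Letting $k\to\infty$ and using Step 1, we conclude that $\bar\Delta=O(\eps)$.
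\end{proof}

\section{Proofs of main results}\label{sec:main}

Two reductions are needed before Section \ref{sec:walk} can be applied. The first deals with adjacent edges, whose crossings $\iocr$ ignores. It is a variant of the sampling proof of the crossing lemma.

\begin{lemma}\label{degree}
Let $q\ge1$, and consider a drawing of an $n$-vertex graph in which each edge belongs to at most $q$ independent odd pairs. Then one can delete at most $12n$ edges so that each remaining edge conflicts with at most $49q$ remaining edges.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of degree at least $24q$, and let $E'$ be the set of edges meeting $X$. It suffices to show that $|E'|\le12n$. Put $p=1/q$, and note that $|X|\le p|E'|/12$.

Form a random graph by the following independent choices. Keep all of $X$. Keep each other vertex, together with its edges to $X$, with probability $p$. Keep each edge inside $X$ with probability $p$. An edge of $E'$ survives with probability $p$, and two independent edges of $E'$ both survive with probability $p^2$. Taking expectations in \eqref{HT}, we get
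$$\tfrac12p|E'|=\tfrac12p^2q|E'|\ge p|E'|-3|X|-3pn\ge\tfrac34p|E'|-3pn.$$
Hence $|E'|\le12n$.
\end{proof}

The second reduction finds a subgraph whose gap decays slowly with its size. We follow the method of Koml\'os and Szemer\'edi \cite{KS}. We also use Cheeger's inequality \cite{SJ}: if every vertex bipartition of a graph without isolated vertices is crossed by at least $\theta$ times as many edges as the smaller of the two degree sums, then the graph has gap $\theta^2/2$.

\begin{lemma}\label{expander}
Let $d,m_0>0$, and let $G$ be a graph with $e(G)\ge d\,n(G)>0$. Suppose that every subgraph $H$ with $e(H)\ge0.9d\,n(H)>0$ has at least $m_0$ edges. Then, for some $K\ge1$, there is a subgraph with $Km_0$ edges, minimum degree at least $0.9d$, and gap $cK^{-1/4}$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $m_1=m_0/10$, $w(x)=\min\{x,m_1^{1/8}x^{7/8}\}$ and $\Psi(x)=x+w(x)/9$. The slope of $\Psi$ lies between $1$ and $10/9$. Choose a nonempty subgraph $H$ maximizing $\Psi(e(H))/n(H)$, and let $m=e(H)$. The maximum is at least $d$. Hence $m\ge0.9d\,n(H)$, and $K:=m/m_0\ge1$. By maximality, deleting a vertex lowers $\Psi(e(H))$ by at least $d$. So all degrees in $H$ are at least $0.9d$.

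Consider a bipartition of $V(H)$ with $x\le y$ edges inside the two parts and $z$ edges between them. Maximality gives $\Psi(x)+\Psi(y)\le\Psi(m)\le\Psi(x+y)+10z/9$, so
$$10z\ge w(x)+w(y)-w(x+y).$$
If $y<m_1$, then $z\ge0.8m$. If $y\ge m_1$, then $w(x)\ge(m_1/y)^{1/8}x$, while concavity gives $w(x+y)-w(y)\le\frac78(m_1/y)^{1/8}x$. Thus $z\ge\frac1{80}(10K)^{-1/8}x$. In both cases $z=\Omega(K^{-1/8})(2x+z)$, and Cheeger's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, implied constants depend only on $\alpha$. Suppose first that $e\ge24n$. Fix a drawing of $G$, and let $q$ be the largest number of independent odd pairs containing one edge. We will show that
\begin{equation}\label{local}
q=\Omega\big(A^{-1/\alpha}(e/n)^{1+1/\alpha}\big).
\end{equation}

By \eqref{HT}, $q\ge1$. Apply Lemma \ref{degree}, and then keep a bipartite subgraph with at least half of the remaining edges. At least $dn$ edges are left, where $d=e/(4n)$. By \eqref{sparse}, a subgraph $H$ with $e(H)\ge0.9d\,n(H)>0$ satisfies $e(H)\le A(e(H)/(0.9d))^{1+\alpha}$, that is,
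$$e(H)\ge m_0:=A^{-1/\alpha}(0.9d)^{1+1/\alpha}.$$
Lemma \ref{expander} therefore gives a bipartite subgraph $H$ with $m=Km_0$ edges, minimum degree at least $0.9d$, and gap $\gamma=cK^{-1/4}$. Each edge of $H$ conflicts with at most $49q$ edges of $H$.

Let $P$ be the simple random walk on $H$, and let $\pi$ be its stationary distribution. We show that a small power of $P$ satisfies \eqref{hyp}. Let $S,T\subseteq V(H)$ with $\pi(S)\le\pi(T)$. Then $|S\cup T|\le4m\pi(T)/(0.9d)$, so \eqref{sparse} gives
$$\langle1_S,P1_T\rangle\le\frac{e(H[S\cup T])}{m}\le4^{1+\alpha}K^\alpha\pi(T)^{1+\alpha}.$$
Also $\langle1_S,P1_T\rangle\le\pi(S)$. Take the geometric mean of these two bounds, with weights $\frac1{2+\alpha}$ and $\frac{1+\alpha}{2+\alpha}$. By symmetry, we obtain for all $S$ and $T$
\begin{equation}\label{weak}
\langle1_S,P1_T\rangle\le4K\big(\pi(S)\pi(T)\big)^{1/p_0},\qquad p_0=\frac{2+\alpha}{1+\alpha}<2.
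\end{equation}
Let $p=(p_0+2)/2$, and write its conjugate exponent as $2\beta$, so that $\beta>1$. If $\|g\|_p\le1$, then Markov's inequality gives
$$\int_0^\infty\pi(|g|>t)^{1/p_0}\,dt\le\int_0^\infty\min\{1,t^{-p/p_0}\}\,dt=O(1).$$
Integrating \eqref{weak} over the level sets of two functions, we get $|\langle g_1,Pg_2\rangle|=O(K)\|g_1\|_p\|g_2\|_p$. By duality, and since $p<2$, there is $C=C(\alpha)\ge1$ with $\|Pg\|_{2\beta}\le CK\|g\|_2$ for all $g$. For $r\ge1$ we have $|Pg|^r\le P(|g|^r)$, and hence $\|Pg\|_{2r\beta}\le CK\|g\|_{2r}$. Fix an even $j=j(\alpha)$ with $\beta^j\ge8$. Iterating, we find
\begin{equation}\label{power}
\|P^jg\|_{16}\le(CK)^j\|g\|_2.
\end{equation}

Let $V$ be one side of $H$, with the probability measure $2\pi|_V$. For functions on $V$, inequality \eqref{power} remains true in the norms of this measure. The spectrum of $P$ is symmetric. A function $g$ on $V$ with mean zero, extended by zero, is orthogonal to the eigenfunctions with eigenvalues $\pm1$. So $\|P^ig\|_2\le(1-\gamma)^i\|g\|_2$ for even $i$. Combining this with \eqref{power}, we see that the chain $Q=P^L$ on $V$ satisfies \eqref{hyp} for some even
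$$L=O\big(K^{1/4}\log(2K)\big).$$

We claim that $Q$ is $\eps$-planar for $\eps=49qL^2/m$. Each edge of a random walk of length $L$ started from $2\pi|_V$ is uniform in $E(H)$. So two independent such walks conflict with probability at most $\eps$. For every pair $f=xx'$ with $Q(x,x')>0$, independently choose a walk $W_f$ from the law of this random walk conditioned on having ends $x,x'$. By reversibility, the order of the ends is irrelevant. If $f\ne h$, then $W_f$ and $W_h$ are independent. If $f=h$, then any two walks with these ends conflict. Hence, for $f,h$ drawn independently from $\nu$, the walks $W_f$ and $W_h$ conflict with probability at most $\eps$. Fix a choice of the walks for which this still holds. Take the order and the function $a$ from Lemma \ref{parity}. By \eqref{walks}, the function $(u,f)\mapsto a(u,W_f)$ proves the claim.

Lemma \ref{key} now gives $49qL^2\ge\eps_0Km_0$. Since $L^2=O(K)$, we get $q=\Omega(m_0)$, which is \eqref{local}.

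If $e\ge48n$, take any drawing of $G$ and repeatedly delete an edge lying in the largest number of independent odd pairs. As long as at least $e/2$ edges remain, \eqref{local} applies to the current graph. We thus make at least $e/2$ deletions, each destroying $\Omega(A^{-1/\alpha}(e/n)^{1+1/\alpha})$ such pairs, and the theorem follows.

If $4n\le e<48n$, then $\iocr(G)\ge e/4$ by \eqref{HT}. Applying \eqref{sparse} to a single edge gives $A\ge2^{-1-\alpha}$. So the required bound is at most $c_\alpha96^{1+1/\alpha}e$, which is at most $e/4$ for small $c_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2k}]
Bondy and Simonovits \cite{BS} proved that an $n$-vertex graph with no cycle of length $2k$ has at most $100k\,n^{1+1/k}$ edges. Apply Theorem \ref{main} with $A=100k$ and $\alpha=1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
Fix a drawing of $G$ and a spanning subgraph with at least $0.9e$ edges. Let $q\ge1$ be the largest number of independent odd pairs of this subgraph that contain one edge. Lemma \ref{degree} leaves at least $dn$ edges, where $d=0.78e/n$. Since $0.9d>2e/(3n)$, condition \eqref{onescale} allows us to apply Lemma \ref{expander} with $m_0=0.9dk$.

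The resulting graph has $Km_0$ edges, at most $2Kk$ vertices, and gap $cK^{-1/4}$. By Lemma \ref{parity}, its simple random walk is $\eps$-planar for $\eps=49q/(Km_0)$. Lemma \ref{far} gives
$$q=\Omega\Big(\frac{m_0K^{1/4}}{\log(Kk)}\Big)=\Omega\Big(\frac{k}{\log k}\cdot\frac en\Big).$$
Deleting at least $0.1e$ edges one at a time, as in the proof of Theorem \ref{main}, gives the lower bound.

For sharpness, let $G$ now be the $n$-vertex graph from the proof of Theorem \ref{example}, with the order, the function $a$ and the drawing defined there. Let $P$ be its transition matrix. Fix an odd $j$ with $(1-1/1200)^j\le1/6$, and put $t=8^j$ and $k=\lfloor n/6\rfloor$. Define a graph $G'$ on $V(G)\times\mathbb Z_t\times\{0,1\}$ as follows. For each ordered pair $(u,v)$, number the walks of length $j$ from $u$ to $v$; there are at most $t$ of them. For the $i$th walk, add the matching that joins $(u,y,0)$ to $(v,y+i,1)$ for all $y\in\mathbb Z_t$. Then $G'$ is simple and $t$-regular, so $e(G')/n(G')=t/2\ge100$.

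Let $S$ be a set of at most $k$ vertices of $G'$, and let $g(u)$ be the square root of the number of its vertices with first coordinate $u$. The matching of a walk from $u$ to $v$ has at most $\min\{g(u)^2,g(v)^2\}\le g(u)g(v)$ edges inside $S$. Since $j$ is odd, the nontrivial eigenvalues of $P^j$ are at most $1/6$. Also $\sum_ug(u)\le\sum_ug(u)^2=|S|$. Therefore
$$e(G'[S])\le t\sum_{u,v}P^j(u,v)g(u)g(v)\le t\Big(\frac{|S|^2}{n}+\frac{|S|}{6}\Big)\le\frac t3|S|,$$
and $G'$ satisfies \eqref{onescale}.

Order $V(G')$ compatibly with the first coordinate. To a vertex over $u$ and an edge arising from a walk $W$, assign the value $a(u,W)$, and take the drawing given by Lemma \ref{parity}. By \eqref{walks}, two edges of $G'$ whose walks do not conflict cross an even number of times. Only an $O(j^2/\log n)$ fraction of the pairs of walks conflict. Since $j$ and $t$ are constants,
$$\ocr(G')=O\Big(\frac{n^2}{\log n}\Big)=O\Big(\frac{k}{\log k}\cdot\frac{e(G')^2}{n(G')}\Big),$$
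as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
Let $A$ be the maximum of $e(H)/n(H)^{1+\alpha}$ over all nonempty subgraphs of $G$, and let $H$ attain it. Suppose that $A>\max\{4,N\}$. Then $e(H)\ge4n(H)$ and $e(H)\ge N$. Theorem \ref{main}, applied to $H$ with this value of $A$, gives $\iocr(H)\ge c_\alpha e(H)^2$. This contradicts the hypothesis.
\end{proof}

\end{document}
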